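# Convergence and Liouville theorems for unbounded solutions of Hamilton–Jacobi equations without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barles and Roquejoffre proved that, for convex $H$, a solution of $u_t+H(x,Du)=0$ in $\mathbb R^n$ is attracted by a solution of $H(x,D\phi)=\lambda>\lambda_{\min}$ if their initial difference vanishes at infinity. We replace convexity by a star-shapedness condition near spatial infinity, and characterize the attracting solutions. In particular, the theorem holds at all but countably many levels when $H$ is arbitrary on a compact set of $x$ and quasiconvex elsewhere. Every countable exceptional set occurs, and with no condition at infinity the theorem can fail at every level. We also extend their Liouville theorem from bounded to sublinear deviations, which is optimal, and classify all Lipschitz entire solutions for uniformly strictly convex $H$.

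## 1. Introduction

We study viscosity solutions of
$$u_t+H(x,Du)=0,\qquad x\in\mathbb R^n,\tag{1}$$
and of the ergodic problem
$$H(x,D\phi)=\lambda\quad\text{in }\mathbb R^n.\tag{$E_\lambda$}$$
Throughout, $H$ is continuous and $H(x,p)\to+\infty$ as $|p|\to\infty$, locally uniformly in $x$. The standing assumption of Barles and Roquejoffre [BR] is:

**(U)** $H$ is bounded and uniformly continuous on $\mathbb R^n\times B_R$ for each $R$, and is coercive uniformly in $x$.

Under (U), $(E_\lambda)$ is solvable exactly for $\lambda\ge\lambda_{\min}$ [BR, Theorem 2.1]. We say that **$(P_\lambda)$ holds** if, for every solution $\phi$ of $(E_\lambda)$ and every Lipschitz $u_0$ with $u_0-\phi\to0$ at infinity, the solution of (1) with datum $u_0$ satisfies
$$u(\cdot,t)+\lambda t\to\phi\quad\text{locally uniformly as }t\to\infty.\tag{2}$$

### Previous results

*Convergence.* If $H$ is convex in $p$, then $(P_\lambda)$ holds for all $\lambda>\lambda_{\min}$ [BR, Theorem 4.2]. At such a level, two solutions whose difference vanishes at infinity coincide [BR, Theorem 4.3].

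Ichihara and Ishii [II, Theorem 5.3], and Barles, Ley, Nguyen and Phan [BLNP, Theorem 1.4], relaxed the growth assumptions and the condition on $u_0$. These results, like the other whole-space convergence theorems in [I2, II], assume convexity in $p$ for every $x$. The nonconvex results of [BS1, BIM, BM] concern periodic problems or bounded domains.

*Entire solutions.* Let $F=H-\lambda$. Suppose that for every $\gamma>0$ there is $\nu>0$ such that
$$F(x,q)\le0,\ \ |F(x,p)|\ge\gamma,\ \ r\ge0\ \Longrightarrow\ F(x,p+r(p-q))\ge(1+r)F(x,p)+\nu r.\tag{3}$$
This is condition (H4) of [BR]. Let $u$ solve (1) on $\mathbb R^n\times\mathbb R$. If $u+\lambda t-\phi$ is **bounded** for some subsolution $\phi$ of $(E_\lambda)$, then $u+\lambda t$ is independent of $t$ [BR, Theorem 5.1]. Consequently, if $u_0$ is at bounded distance from a solution of $(E_\lambda)$, all limit points of $u(\cdot,t)+\lambda t$ solve $(E_\lambda)$ [BR, Corollary 5.1]. I know of no later result that removes these boundedness assumptions.

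### The convergence theorem

We replace convexity by the following condition. It imposes nothing for $|x|\le R_0$.

**$(S_\lambda)$** There are $R_0>0$ and $\psi,\zeta\in C^1(\mathbb R^n)$, with $\psi-\zeta\to+\infty$ at infinity, such that for $|x|>R_0$ both sets
$$\{p:H(x,p)<\lambda\},\qquad\{p:H(x,p)\le\lambda\}$$
are star-shaped with respect to $D\psi(x)$ and with respect to $D\zeta(x)$.

Call a solution $\phi$ of $(E_\lambda)$ **rigid** if:

- every subsolution that is $\le\phi$ outside a compact set is $\le\phi$ everywhere;
- every supersolution that is $\ge\phi$ outside a compact set is $\ge\phi$ everywhere.

Call a continuous solution $u$ of (1) with datum $u_0$ **admissible** if $w^-\le u_0\le w^+$ implies $w^-\le u+\lambda t\le w^+$, whenever $w^-$ is a continuous subsolution and $w^+$ a continuous supersolution of $(E_\lambda)$. Admissibility is automatic for Lipschitz solutions under (U), and in the setting of [BLNP].

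**Theorem 1.**

**(a)** The set $\Sigma$ of levels $\lambda$ at which $(E_\lambda)$ has a non-rigid solution is at most countable.

**(b)** Assume $(S_\lambda)$ and let $\phi$ be a rigid solution of $(E_\lambda)$. Let $u$ be admissible, and suppose that for every $\varepsilon>0$ there is $k$ with
$$|u_0-\phi|\le\varepsilon\quad\text{on }\{\min(u_0,\phi)\le\psi-k\}.\tag{4}$$
Then (2) holds.

**(c)** Conversely, assume (U) and let $\phi$ solve $(E_\lambda)$. If (2) holds for all $u_0\in\phi+C_c^\infty$, then $\phi$ is rigid.

Condition (4) holds if $u_0-\phi\to0$ at infinity, because the sets in (4) leave every compact set as $k\to\infty$. Thus, under (U) and $(S_\lambda)$,
$$(P_\lambda)\iff\lambda\notin\Sigma .$$
By (a), the uniqueness theorem [BR, Theorem 4.3] holds outside a countable set of levels for *every* continuous coercive Hamiltonian.

**Corollary 2.** Assume (U).

**(i)** Suppose $H(x,\cdot)$ is quasiconvex, that is, has convex sublevel sets, for all $x$ outside a compact set. Then $(P_\lambda)$ holds for all but countably many $\lambda>\lambda_{\min}$.

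**(ii)** Suppose $H(x,\cdot)$ is quasiconvex for all $x$, and that $H(x,q)<H(x,p)$ implies $H(x,q+\theta(p-q))<H(x,p)$ for $0<\theta<1$. Then $(P_\lambda)$ holds for every $\lambda>\lambda_{\min}$.

**(iii)** Suppose there are $0<c\le r_0$ such that, for $|p|>r_0$, $H$ is $C^1$ in $p$ and $p\cdot H_p>c|H_p|$. Then $(P_\lambda)$ holds for every $\lambda>\sup_{x,\,|p|\le r_0}H$.

Part (ii) contains [BR, Theorem 4.2] and also covers $|p|^{1/2}+V(x)$. Part (iii) covers Hamiltonians that are quasiconvex for no $x$, such as $(|p|^2-1)^2+V(x)$.

Neither the countable exception nor the hypothesis at infinity can be dropped from (i).

**Theorem 3.**

**(a)** For each countable $D\subset(0,\infty)$ there is a quasiconvex $H(p)$ satisfying (U), with $\lambda_{\min}=0$, such that $\{\lambda>0:(P_\lambda)\text{ fails}\}=D$.

**(b)** There is a continuous coercive $H(p)$ on $\mathbb R$ for which $(P_\lambda)$ fails at every $\lambda\ge\lambda_{\min}$.

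### Entire solutions

Fix $\lambda$ and put $F=H-\lambda$. For a number $e\ne0$ consider:

**$(K_e)$** There are $\kappa,\delta>0$ such that
$$F(x,q)\le0,\ \ F(x,p)\ge e,\ \ 0\le r\le\delta\ \Longrightarrow\ F(x,p+r(p-q))\ge(1+r)e+\kappa r.$$

This is a one-level form of conditions (A6)$_\pm$ of [BIM], with a linear gain. Condition (3) implies $(K_e)$ for all $e\neq0$, but not conversely (see Section 5).

**Theorem 4.** Assume (U), and $(K_e)$ for a set of values $e$ accumulating at $0$ from both sides. Assume $H$ is locally Lipschitz in $p$, uniformly in $x$.

**(a)** Let $u$ be a continuous solution of (1) on $\mathbb R^n\times\mathbb R$ and $\phi$ a subsolution of $(E_\lambda)$. If $u+\lambda t-\phi=o(|x|+|t|)$ at infinity, then $u+\lambda t$ is independent of $t$.

**(b)** Let $\phi$ solve $(E_\lambda)$ and let $u_0$ be Lipschitz with $u_0-\phi=o(|x|)$. Then for every $N>0$,
$$\operatorname*{ess\,sup}_{t\ge T,\ |x|\le Nt}|u_t+\lambda|\to0\qquad(T\to\infty),$$
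and every locally uniform limit point of $u(\cdot,t)-u(0,t)$ as $t\to\infty$ solves $(E_\lambda)$.

The Lipschitz assumption on $H$ is unnecessary if the differences in (a) and (b) are bounded.

So, under (U), Theorem 4 contains [BR, Theorem 5.1 and Corollary 5.1]. (The former is also stated for noncoercive Hamiltonians, which we do not treat.) The growth condition is optimal: take $H=|p|^2$, $\lambda=0$, $\phi=0$ and $u=\varepsilon x_1-\varepsilon^2t$. Convergence of $u+\lambda t$ in (b) can fail even for bounded data [BS2].

For strictly convex $H$, no reference function $\phi$ is needed. Consider:

**(N)** $H$ is convex in $p$, and for all $L,\gamma>0$ there is $\beta>0$ such that $|p|,|q|\le L$ and $|H(x,p)-H(x,q)|\ge\gamma$ imply
$$\tfrac12H(x,p)+\tfrac12H(x,q)-H\big(x,\tfrac{p+q}2\big)\ge\beta.$$

This holds if $H$ is strictly convex in $p$ uniformly in $x$, for example if $H=H_0(p)+V(x)$ with $H_0$ strictly convex.

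**Theorem 5.** Assume (U) and (N).

**(a)** A Lipschitz function $u$ on $\mathbb R^n\times\mathbb R$ solves (1) if and only if
$$u(x,t)=\inf_{\mu\in\Lambda}\big(\phi_\mu(x)-\mu t\big),$$
where $\Lambda\subset\mathbb R$ is nonempty and bounded and each $\phi_\mu$ solves $(E_\mu)$. If such a solution satisfies $u(x_0,t)+\lambda t\ge-o(|t|)$ as $t\to\pm\infty$ at a **single** point $x_0$, then $u+\lambda t$ is independent of $t$.

**(b)** For an arbitrary Lipschitz datum and $\lambda\in\mathbb R$, the following are equivalent:

1. $u(0,t)/t\to-\lambda$ as $t\to\infty$;
2. $\|u_t+\lambda\|_{L^\infty(B_R\times(T,\infty))}\to0$ as $T\to\infty$, for every $R$;
3. every locally uniform limit point of $u(\cdot,t)-u(0,t)$ as $t\to\infty$ solves $(E_\lambda)$.

## 2. Standard facts

Subsolutions are upper semicontinuous, supersolutions are lower semicontinuous, and both are locally bounded. We write $\langle x\rangle=(1+|x|^2)^{1/2}$. We use stability under locally uniform and half-relaxed limits, and the following facts; see [Ba, BCD, BJ].

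**(F1)** Subsolutions of $(E_\lambda)$ are locally Lipschitz, and are Lipschitz under (U). If, near $\overline B_R$, $w$ is a subsolution at level $\mu$ and $v$ is a supersolution at level $\lambda>\mu$, then $\max_{\overline B_R}(w-v)=\max_{\partial B_R}(w-v)$.

**(F2)** Under (U), a Lipschitz datum has a unique Lipschitz solution $u(\cdot,t)=S_tu_0$. Its Lipschitz constant is bounded in terms of $H$ and that of $u_0$. Lipschitz sub- and supersolutions of (1) obey comparison. If equi-Lipschitz data converge locally uniformly, so do the solutions.

Comparison also holds between $u$ and $w-\lambda t$, for any subsolution $w\le u_0$ or supersolution $w\ge u_0$ of $(E_\lambda)$. Indeed, the relevant difference is bounded above by $Ct$ and $u$ is Lipschitz, so the usual doubling argument involves only bounded gradients.

**(F3)** If $H$ is convex in $p$, a Lipschitz almost-everywhere subsolution is a viscosity subsolution. Moreover, the infimum of an equi-Lipschitz family of solutions is a solution whenever it is finite.

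## 3. Proofs of Theorem 1 and Corollary 2

### Proof of Theorem 1(a)

The idea that strict comparison leaves only countably many exceptional constants appears in Armstrong and Smart [AS], for the infinity Laplacian with fixed boundary data. Separability lets us treat all solutions at once.

For $\lambda\in\Sigma$ choose a subsolution $w_\lambda$, a supersolution $v_\lambda$ and positive integers $R,m$ such that
$$w_\lambda\le v_\lambda\ \text{ on }\partial B_R,\qquad\max_{\overline B_R}(w_\lambda-v_\lambda)>2/m.$$
Suppose $\mu<\lambda$ in $\Sigma$ have the same pair $(R,m)$. If $|w_\mu-w_\lambda|\le1/m$ on $\overline B_R$, then
$$\max_{\overline B_R}(w_\mu-v_\lambda)>1/m\ge\max_{\partial B_R}(w_\mu-v_\lambda),$$
contrary to (F1). So the functions $w_\lambda$ belonging to a given pair $(R,m)$ are $1/m$-separated in the separable space $C(\overline B_R)$. Each pair therefore accounts for at most countably many levels. ∎

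### A change of unknown

Assume $(S_\lambda)$ and put $B=B_{R_0+1}$. The next lemma is a nonlinear version of Ishii's device [I1] of interpolating with a smooth subsolution. Pairs of subsolutions with diverging difference were used for convex $H$ in [I2].

**Lemma 6.** Let $\xi\in\{\psi,\zeta\}$, let $f:\mathbb R\to\mathbb R$ be locally Lipschitz, and put $\tilde w=\xi+f(w-\xi)$. Suppose $f'=1$ a.e. on an interval containing $(w-\xi)(B)$.

1. If $w$ is a subsolution of $(E_\lambda)$ and $0\le f'\le1$, then $\tilde w$ is a subsolution.
2. If $w$ is a supersolution of $(E_\lambda)$ and $f'\ge1$, then $\tilde w$ is a supersolution.

*Proof.* In $B$ the difference $\tilde w-w$ is constant. It remains to work in $\{|x|>R_0\}$, where we use only the bounds on $f'$. By approximation and stability, we may assume there that $f$ is a smooth increasing diffeomorphism of $\mathbb R$ with the same bounds.

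Let a $C^1$ function $\varphi$ touch $\tilde w$ at $x$. Then $\xi+f^{-1}(\varphi-\xi)$ touches $w$ at $x$ from the same side. Let $p$ be its gradient at $x$, and put $q=D\xi(x)$ and $\theta=f'(w(x)-\xi(x))$. Then
$$D\varphi(x)=q+\theta(p-q).$$
In case 1, $H(x,p)\le\lambda$ and $D\varphi(x)\in[q,p]$, so $H(x,D\varphi(x))\le\lambda$. In case 2, $H(x,p)\ge\lambda$ and $p\in[q,D\varphi(x)]$, so $H(x,D\varphi(x))<\lambda$ is impossible. ∎

We also need an elementary observation.

**(∗)** Let $y,h$ be locally bounded functions, and suppose $y(x)\to+\infty$ as $|x|\to\infty$ within a set $G$. Let $b\ge A+1$. Then there is a nondecreasing locally Lipschitz $g$, zero on $(-\infty,A]$ and constant on $[A+1,b]$, such that $g(y)\ge h$ on $G\cap\{y\ge A+1\}$.

Indeed, $m(r)=\sup\{h_+(x):x\in G,\ y(x)\le r\}$, with $\sup\emptyset=0$, is finite and nondecreasing. Take $g=m(b+1)$ on $[A+1,b]$ and $g(b+j)=m(b+j+1)$ for integers $j\geq1$, and interpolate linearly.

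### Proof of Theorem 1(b)

Put $z=\phi-\psi$ and choose $a>0$ with $|z|\le a$ on $B$. Fix $\varepsilon>0$, and take $k>a$ as in (4).

**Step 1: a lower barrier.** Let $f$ be the continuous function with $f(r)=r$ for $r\le-k-2a$, with slope $1$ on $[-a,a]$, and with slope $0$ elsewhere. Then
$$\min(r,-k-2a)\le f(r)\le\min(r,-k).$$
By Lemma 6, $w^-=\psi+f(z)-\varepsilon$ is a subsolution. Where $u_0\le\psi-k$, (4) gives $u_0\ge\phi-\varepsilon\ge w^-$. Elsewhere $u_0>\psi-k\ge w^-$. Hence
$$u_0\ge w^-\ge\min(\phi,\ \psi-k-2a)-\varepsilon.\tag{5}$$

**Step 2: upper barriers.** For each $A\in\mathbb R$ we construct a continuous supersolution $w_A^+\ge u_0$ such that
$$\min(w_A^+,\ \zeta+A)\le\phi+\varepsilon\quad\text{outside a compact set.}\tag{6}$$
Let $G=\{z\ge-k\}$, which contains $B$. For $N>0$, the function
$$w_1=\phi+N\min\{1,(z+k+1)_+\}$$
is a supersolution, by Lemma 6 with $\xi=\psi$. On $G$ we have $w_1-\zeta\ge\psi-\zeta-k+N$. Thus $w_1-\zeta\to+\infty$ at infinity in $G$, and we can fix $N$ so that $w_1-\zeta\ge A+1$ on $G$.

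Apply (∗) with $y=w_1-\zeta$, $h=u_0-w_1$ and $b=\sup_By$, and set
$$w_A^+=w_1+g(w_1-\zeta)+\varepsilon.$$
This is a supersolution, by Lemma 6 with $\xi=\zeta$. It dominates $u_0$ on $G$ by construction, and off $G$ by (4).

To check (6), we need only consider points where $\phi\le\zeta+A$. There $z\le\zeta-\psi+A\le-k-1$ once $|x|$ is large. Then $w_1=\phi$ and $w_1-\zeta\le A$, so $w_A^+=\phi+\varepsilon$.

**Step 3: half-relaxed limits.** Admissibility gives $w^-\le u+\lambda t\le w_A^+$. Hence
$$\overline u(x)=\limsup_{y\to x,\ t\to\infty}\big(u(y,t)+\lambda t\big),\qquad\underline u(x)=\liminf_{y\to x,\ t\to\infty}\big(u(y,t)+\lambda t\big)$$
are locally bounded. They are a subsolution and a supersolution of $(E_\lambda)$ respectively, and $w^-\le\underline u\le\overline u\le w_A^+$ for every $A$.

These limits need not approach $\phi$ at infinity, so we modify them before using rigidity.

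**Step 4: the upper bound.** For $A>\sup_B(\overline u-\zeta)$, Lemma 6 with $f(r)=\min(r,A)$ shows that $\min(\overline u,\zeta+A)$ is a subsolution. By (6) it is $\le\phi+\varepsilon$ outside a compact set. By rigidity this holds everywhere. Letting $A\to\infty$ gives $\overline u\le\phi+\varepsilon$.

**Step 5: the lower bound.** Let $G'=\{\underline u<\phi-\varepsilon\}$. By (5), $\underline u\ge\psi-k-2a-\varepsilon$ on $G'$. So $\underline u-\zeta\to+\infty$ at infinity in $G'$.

Take $A>\sup_B(\underline u-\zeta)$, and apply (∗) on $G'$ with $y=\underline u-\zeta$, $h=\phi-\underline u$ and $b=A+1$. By Lemma 6,
$$w=\underline u+g(\underline u-\zeta)$$
is a supersolution. It is $\ge\phi-\varepsilon$ outside the bounded set $G'\cap\{y<A+1\}$, and hence everywhere by rigidity. At any given point, $w=\underline u$ if $A$ is large enough. Therefore $\underline u\ge\phi-\varepsilon$.

Since $\varepsilon$ is arbitrary, $\underline u=\overline u=\phi$. This is (2). ∎

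### Proof of Theorem 1(c)

Let $w$ be a subsolution with $w\le\phi$ outside a compact set. Choose $u_0\in\phi+C_c^\infty$ with $u_0\ge w$. By (F2), $w\le u+\lambda t$, and (2) gives $w\le\phi$. Supersolutions are treated in the same way. ∎

### Proof of Corollary 2

First we show that $\lambda\notin\Sigma$ if some $\psi\in C^1$ satisfies, for all $x,p$ and $0<\theta<1$,
$$H(x,p)\le\lambda\ \Longrightarrow\ H\big(x,D\psi+\theta(p-D\psi)\big)<\lambda.\tag{7}$$
The argument is that of [I1]. Let $w$ be a subsolution. The set $\{(x,p):|x|\le R+1,\ H\le\lambda\}$ is compact, so $\psi+\theta(w-\psi)$ is a subsolution in $B_{R+1}$ at some level below $\lambda$. Apply (F1) and let $\theta\uparrow1$. This gives comparison in every ball at level $\lambda$, and hence rigidity.

**(i)** Let $\lambda>\lambda_{\min}$. Let $\psi_0$ solve $(E_{\lambda_{\min}})$, and let $\psi$ be its mollification at scale $\varepsilon$. Fix $\mu\in(\lambda_{\min},\lambda)$. For small $\varepsilon$, (U) gives $H(x,D\psi_0(y))\le\mu$ for all $x$ and a.e. $y\in B_\varepsilon(x)$. Hence $H(x,D\psi(x))\le\mu$ wherever $H(x,\cdot)$ is quasiconvex.

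For small $c>0$, the function $\zeta=\psi-c\langle x\rangle$ satisfies $H(x,D\zeta)<\lambda$ at those points. A convex set is star-shaped about each of its points, so $(S_\lambda)$ holds and Theorem 1 applies.

**(ii)** Now $H(x,D\psi)<\lambda$ for all $x$. Condition (7) follows from quasiconvexity if $H(x,p)<\lambda$, and from the additional hypothesis if $H(x,p)=\lambda$.

**(iii)** Let $|q|\le c$. Then $H(x,q)<\lambda$, and $(p-q)\cdot H_p>0$ wherever $H(x,p)\ge\lambda$. So along each ray from $q$, the function $H(x,\cdot)$ takes the value $\lambda$ exactly once. Thus $(S_\lambda)$ and (7) hold with $\psi=0$ and $\zeta=-c\langle x\rangle$. ∎

**Remark.** Theorem 1 also contains the convergence statement of [BLNP, Theorem 1.4]. There $H$ is convex and globally Lipschitz in $p$, $\lambda>0$, and
$$\min(\psi_0,u_0)-\min(\psi_0,\phi)\to0\quad\text{at infinity}$$
for a subsolution $\psi_0$ at level $0$. Mollification with a partition of unity gives $\psi\in C^1$ with $|\psi-\psi_0|\le1$ and $H(x,D\psi)\le\lambda/2$. Then (4), (7) and $(S_\lambda)$ hold, with $\zeta=\psi-c\langle x\rangle$ for small $c$.

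## 4. Proof of Theorem 3

**(a)** Write $D=\{d_j\}$ and put
$$h(r)=\inf\Big\{\lambda\ge0:\ \lambda+\sum_{d_j\le\lambda}2^{-j}\ge r\Big\},\qquad H(p)=h(|p|).$$
The function $h$ is continuous and nondecreasing from $[0,\infty)$ onto itself. The set $h^{-1}(\lambda)$ is a nondegenerate interval if $\lambda\in D$, and a point otherwise. So $H$ is quasiconvex, $\lambda_{\min}=0$, and $(S_\lambda)$ holds for $\lambda>0$.

If $0<\lambda\notin D$, then (7) holds with $\psi=0$, so $(P_\lambda)$ holds. If $\lambda\in D$, take $\phi=p\cdot x$ with $|p|$ interior to $h^{-1}(\lambda)$. Every $C^1$-small compactly supported perturbation of $\phi$ also solves $(E_\lambda)$, so $(P_\lambda)$ fails.

**(b)** Let $\mathcal C$ be the union of the integer translates of the middle-thirds Cantor set. Let $\Gamma$ be the Cantor function, extended by $\Gamma(p+1)=\Gamma(p)+1$. Put
$$H(p)=|\Gamma(p)|+\operatorname{dist}(p,\mathcal C)^{1/2}.$$
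Then $\lambda_{\min}=0$. Given $\lambda\ge0$, choose $p\in\mathcal C$ with $\Gamma(p)=\lambda$, and let $\phi(x)=px$. The function $w=u+\lambda t-\phi$ solves
$$w_t+J(w_x)=0,\qquad J(q)=H(p+q)-\lambda.$$

Points of $3^{-k}(\mathbb Z+\frac12)$ have distance at least $3^{-k}/6$ from $\mathcal C$. Choose $a_k<0<b_k$ so that $p+a_k$ and $p+b_k$ are consecutive such points. The function $\Gamma$ varies by at most $\varepsilon_k=2^{1-k}$ between them. Since $2>\sqrt3$, there is $k_0$ such that for $k\ge k_0$,
$$J\ge-\varepsilon_k\ \text{ on }[a_k,b_k],\qquad J(a_k),\,J(b_k)\ge h_k:=3^{-k/2}/3.\tag{8}$$
Moreover $\sum\varepsilon_k/h_{k+1}<\infty$.

Let $V_k(x)=\max(a_kx,b_kx)\ge0$. Take the compactly supported datum $w(\cdot,0)=\min(0,V_{k_0}-1)$. By comparison, $w\le0$. Define $t_{k_0}=0$, $m_{k_0}=1$ and
$$\tau_k=\frac{m_k}{\varepsilon_k+h_{k+1}},\qquad t_{k+1}=t_k+\tau_k,\qquad m_{k+1}=h_{k+1}\tau_k=\frac{m_k}{1+\varepsilon_k/h_{k+1}}.$$
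We claim that $w(\cdot,t_k)\le V_k-m_k$ for all $k\ge k_0$. This is clear for $k_0$. Assume it for $k$, and set
$$W(x,s)=\min\{V_k(x)-m_k+\varepsilon_ks,\ \ V_{k+1}(x)-h_{k+1}s\}.$$
By (8), the first function is a supersolution everywhere and the second is one for $x\ne0$. For $s<\tau_k$, the first is strictly smaller near $x=0$. So $W$ is a supersolution for $0<s<\tau_k$. Also $W(\cdot,0)\ge w(\cdot,t_k)$. Comparison gives
$$w(\cdot,t_{k+1})\le W(\cdot,\tau_k)\le V_{k+1}-m_{k+1},$$
which proves the claim.

Finally, $m_k$ decreases to some $m_\infty>0$, and therefore $t_k\to\infty$. Since $w(0,t_k)\le-m_\infty$, (2) fails. ∎

## 5. The Liouville theorem

We first check that (3) implies $(K_e)$. This is immediate if $e>0$, or if $e\le F(x,p)\le e/2<0$.

Let $e<0$ and $F(x,p)>e/2$, and put $p_r=p+r(p-q)$. Either $F(x,p_r)\ge e/2$, or $F(x,p_{r'})=e/2$ for some $r'\in(0,r)$, in which case we apply (3) at $p_{r'}$. In both cases
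$$F(x,p_r)\ge(1+r)e/2\ge(1+r)e+r|e|/2 .$$

The converse fails. A continuous coercive $F(p)$ equal to $|p|^2$ for $|p|\le1$, and arbitrary but $\ge1$ elsewhere, satisfies $(K_e)$ for all nonzero $e<1$. Condition (3) would force it to increase along rays. Likewise, $F(p)=|p|^2$ for $|p|\le1$ and $F(p)=1+\int_1^{|p|}(3-1/s)\,ds$ for $|p|\geq 1$ shows that the hypotheses allow linear growth. Only the first example is needed to see that the structural hypothesis of Theorem 4 is strictly weaker than (3).

The main step is a scale-invariant local estimate. Its proof adapts the two-time comparison of [BS1, BIM]. We replace the linear weight of [BIM] by a positive nonlinear one, which gives an exact conclusion on a finite cylinder.

**Proposition 7.** Assume (U), $(K_e)$, and that $H$ is locally Lipschitz in $p$ uniformly in $x$. There is $\sigma>0$ with the following property. Let $v$ be a continuous solution of $v_t+F(x,Dv)=0$ near
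$$Q=\overline B_R(x_0)\times[t_0-R,t_0+R],$$
and let $\phi$ be a subsolution of $(E_\lambda)$. If $|v-\phi|\le\sigma R$ on $Q$, then
$$v(x_0,t_0)\le v(x_0,t)+e(t-t_0)\qquad\text{whenever }|t-t_0|\le R,\ \ e(t-t_0)\ge0.\tag{9}$$
Without the Lipschitz assumption, the same holds with $Q=\mathbb R^n\times[t_0-R,t_0+R]$.

*Proof.* We may take $(x_0,t_0)=(0,0)$ and $\delta\le1$. Put $M=\sigma R$, $A=16M/\delta$ and $\rho=R$. Fix $\varepsilon>0$ and define
$$\chi(x,s)=A\Big(\frac{|x|^2}{\rho^2}+\frac{s^2}{R^2}\Big)-M,\qquad\eta(\tau)=\frac\delta2\big(\tau+\sqrt{\tau^2+\varepsilon^2}\big).$$
The function $\eta$ is convex, with $0<\eta'<\delta$ and $\delta\tau_+<\eta(\tau)\le\delta(\tau_++\varepsilon)$.

On the compact set where $|x|\le\rho$, $|s|,|t|\le R$ and $e(t-s)\ge0$, put
$$Z=v(x,s)-\phi(x),\qquad Y=v(x,t)-\phi(x)+e(t-s),\qquad\Phi=Z-Y-\eta(Y+\chi).$$
It suffices to prove $\Phi\le0$, with $\sigma$ independent of $\varepsilon$. Indeed, take $x=0$ and $s=0$. If $Y\ge M$, then $Z\le Y$. If $Y<M$, then $\Phi\le0$ gives $Z\le Y+\delta\varepsilon$. Letting $\varepsilon\to0$ yields (9).

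Suppose instead that $\Phi$ has a positive maximum at $(\bar x,\bar s,\bar t)$.

*The maximum is interior.* At this point $Z>Y$, so $\bar s\ne\bar t$ and $|e|\,|\bar t-\bar s|<2M$. Also
$$\delta(\chi-M)\le\eta(Y+\chi)<2M,$$
which gives $|\bar x|^2/\rho^2+\bar s^2/R^2<1/4$. We require $\sigma\le\min(|e|/4,\delta/16)$. Then $|\bar t|<R$, and at the maximum
$$|D\chi|\le A/\rho,\qquad|\chi_s|\le A/R=16\sigma/\delta\le1.$$

*The viscosity inequalities.* Near $(\bar x,\bar x,\bar x,\bar s,\bar t)$, maximize
$$\begin{aligned}&v(x,s)-v(y,t)-e(t-s)-\eta\big(v(y,t)-\phi(z)+e(t-s)+\chi(x,s)\big)\\&\qquad-\tfrac j2|x-y|^2-\tfrac j2|x-z|^2-|(x,s,t)-(\bar x,\bar s,\bar t)|^2.\end{aligned}$$
The maximum points $(x_j,y_j,z_j,s_j,t_j)$ converge to that point as $j\to\infty$. The corresponding values $r_j$ of $\eta'$ converge to some $r\in(0,\delta)$.

The expression has partial derivatives $1$, $-(1+r_j)$ and $r_j$ with respect to the values $v(x,s)$, $v(y,t)$ and $\phi(z)$. None of these vanishes. Freezing the other variables, the implicit function theorem provides smooth test functions, and hence
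$$(P_j,a_j)\in D^+v(x_j,s_j),\qquad(p_j,b_j)\in D^-v(y_j,t_j),\qquad q_j\in D^+\phi(z_j),$$
where
$$(1+r_j)p_j=j(x_j-y_j),\qquad r_jq_j=-j(x_j-z_j),\qquad b_j=-e+o(1),$$
$$P_j=(1+r_j)p_j-r_jq_j+r_jD\chi+o(1),\qquad a_j=-(1+r_j)e+r_j\chi_s+o(1).$$
We have $F(z_j,q_j)\le0$ and $F(x_j,P_j)\le-a_j\le2|e|+2$ for large $j$. By coercivity, $|q_j|$ and $|P_j|$ are bounded by a constant $C_0$ depending only on $F$ and $e$. So $p_j$ is bounded too. Along a subsequence we obtain $p,q$ and $P=p+r(p-q)+rD\chi$ with
$$F(\bar x,q)\le0,\qquad F(\bar x,p)\ge e,\qquad F(\bar x,P)\le(1+r)e-r\chi_s .$$

*The contradiction.* Let $\omega$ be a modulus of continuity of $F(x,\cdot)$ on $\overline B_{C_0+1}$, uniform in $x$. Then $(K_e)$ gives
$$\kappa r\le16\sigma r/\delta+\omega(rA/\rho).\tag{10}$$
If $\omega(\tau)=L\tau$, this reads $\kappa\le16(1+L)\sigma/\delta$, which is false for small $\sigma$.

For the last assertion, require $16\sigma/\delta\le\kappa/2$. We are now free to take any $\rho\ge R$. Since $Y+\chi\ge-2M$, we have $r\ge\eta'(-2M)>0$, a bound independent of $\rho$. So (10) is false for large $\rho$. ∎

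**Proof of Theorem 4.** Put $v=u+\lambda t$.

(a) For every $(x_0,t_0)$ and each available $e$, Proposition 7 applies for all large $R$. Let $R\to\infty$ in (9), and then let $e\to0$ from either side. This gives $v(x_0,t_0)\le v(x_0,t)$ for all $t,t_0$. Hence $v$ is independent of time.

(b) For $0<\varepsilon\le1$, compare $v$ with $\phi\pm(\varepsilon\langle x\rangle+L\varepsilon t+C_\varepsilon)$. Here $L$ is a Lipschitz constant of $H(x,\cdot)$ on the ball of radius $\|D\phi\|_\infty+1$. It follows that $v-\phi=o(|x|+t)$.

Given available values $e'<0<e$, Proposition 7 therefore applies with $R=t_0/2$ whenever $t_0$ is large and $|x_0|\le Nt_0$. It gives $-e\le v_t(x_0,t_0)\le|e'|$ wherever the derivative exists. This proves the first assertion.

If $u(\cdot,t_j)-u(0,t_j)\to w$ with $t_j\to\infty$, it follows that $u(x,t_j+t)-u(0,t_j)\to w(x)-\lambda t$ locally uniformly. By stability, $w$ solves $(E_\lambda)$.

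For bounded differences, use the last assertion of Proposition 7, together with $|v-\phi|\le\|u_0-\phi\|_\infty$ in case (b). ∎

## 6. Proof of Theorem 5

The following lemma is a semiconcavity estimate in time that needs no smoothness of $H$. It is a PDE counterpart of the time reparametrization of minimizing curves used in [DS].

**Lemma 8.** Assume (U) and (N). Let $u$ be a Lipschitz solution of (1) for $t\ge0$, with $|Du|\le L$. For each $\gamma>0$ there is $\varepsilon_0\in(0,1)$, depending only on $H,L,\gamma$, such that
$$\frac{u(x,t_2)-u(x,t)}{t_2-t}\le\frac{u(x,t)-u(x,t_1)}{t-t_1}+\gamma\tag{11}$$
whenever $t_1<t<t_2$ and $t_2-t_1\le\varepsilon_0t$.

*Proof.* Put $\varepsilon=(t_2-t_1)/t$ and $\alpha=(t-t_1)/(t_2-t_1)$, and define
$$w(x,s)=\alpha\,u\big(x,(1+(1-\alpha)\varepsilon)s\big)+(1-\alpha)\,u\big(x,(1-\alpha\varepsilon)s\big).$$
Let $p,q$ be the gradients of $u$ at the two points in this formula. Almost everywhere,
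$$w_s+H(x,Dw)=-\Delta_\alpha-\alpha(1-\alpha)\varepsilon\big(H(x,p)-H(x,q)\big),$$
where
$$\Delta_\alpha=\alpha H(x,p)+(1-\alpha)H(x,q)-H(x,\alpha p+(1-\alpha)q).$$
For fixed $x,p,q$, this is concave in $\alpha$ and vanishes at $0$ and $1$. Hence $\Delta_\alpha\ge2\alpha(1-\alpha)\Delta_{1/2}\ge0$.

Let $C>0$ bound $|H|$ for $|p|\le L$, and take $\varepsilon_0\le\beta/C$ with $\beta$ from (N). If $|H(x,p)-H(x,q)|\ge\gamma$, then $w_s+H(x,Dw)\le0$. Otherwise $w_s+H(x,Dw)\le\alpha(1-\alpha)\varepsilon\gamma$.

Since $w(\cdot,0)=u(\cdot,0)$, (F3) and comparison give
$$w(x,t)-u(x,t)\le\alpha(1-\alpha)\varepsilon\gamma t.$$
Dividing by $\alpha(1-\alpha)\varepsilon t$ gives (11). ∎

**Proof of Theorem 5(a).** The "if" part follows from (F3), since the $\phi_\mu$ are equi-Lipschitz.

Conversely, let $u$ be a Lipschitz entire solution, with $|u_t|\le C$. Apply Lemma 8 with the initial time tending to $-\infty$, and then let $\gamma\to0$. This shows that $u$ is concave in $t$.

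For $|\mu|\le C$ put
$$g_\mu(x)=\sup_t\big(u(x,t)+\mu t\big).$$
Each $g_\mu$ is either identically $+\infty$ or Lipschitz with the constant of $u$. We keep only the finite ones. By concavity,
$$u(x,t)=\min_\mu\big(g_\mu(x)-\mu t\big).\tag{12}$$
The function $g_\mu(x)-\mu t=\sup_s(u(x,t+s)+\mu s)$ is a supremum of solutions, so it is a subsolution of (1). It need not be a solution, so we let it evolve.

By comparison, $U_\mu(\cdot,\tau)=S_\tau g_\mu+\mu\tau$ is nondecreasing in $\tau$. These functions are equi-Lipschitz. The limit $\phi_\mu$ as $\tau\to\infty$ is therefore either identically $+\infty$ or a solution of $(E_\mu)$. Let $\Lambda$ be the set of $\mu$ for which it is finite. Clearly $u\le\phi_\mu-\mu t$.

Fix $(x,t)$. We show that equality holds for some $\mu$. By (F3) and uniqueness, $S_j$ commutes with the infimum in (12). Thus for every integer $j\ge1$,
$$u(x,t)=S_j[u(\cdot,t-j)](x)=\inf_\mu\big(U_\mu(x,j)-\mu t\big).$$
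Choose $\mu_j$ with $U_{\mu_j}(x,j)-\mu_jt\le u(x,t)+1/j$. The numbers $g_{\mu_j}(x)$ lie between $u(x,0)$ and $U_{\mu_j}(x,j)$, so they are bounded. Along a subsequence, $\mu_j\to\mu$ and $g_{\mu_j}\to g$ locally uniformly. The definition of $g_\mu$ gives $g_\mu\le g$. For fixed $\tau$, (F2) and monotonicity yield
$$U_\mu(x,\tau)\le S_\tau g(x)+\mu\tau=\lim_jU_{\mu_j}(x,\tau)\le u(x,t)+\mu t.$$
Letting $\tau\to\infty$ shows that $\mu\in\Lambda$ and $\phi_\mu(x)-\mu t=u(x,t)$. This proves the representation.

Finally, each $\mu\in\Lambda$ satisfies $u(x_0,t)+\lambda t\le\phi_\mu(x_0)+(\lambda-\mu)t$ for all $t$. The lower bound $-o(|t|)$ as $t\to\pm\infty$ forces $\Lambda=\{\lambda\}$.

**Proof of Theorem 5(b).** Assume 1 and fix $\gamma>0$. Let $h=\varepsilon_0t/2$. Letting $t_1\uparrow t$ or $t_2\downarrow t$ in (11) gives, wherever $u_t$ exists,
$$\frac{u(x,t+h)-u(x,t)}h-\gamma\le u_t(x,t)\le\frac{u(x,t)-u(x,t-h)}h+\gamma.$$
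Since $u$ is Lipschitz, both quotients tend to $-\lambda$ uniformly for $|x|\le R$. This proves 2.

Statement 2 implies 3 by stability, as in the proof of Theorem 4(b).

Assume 3. Every sequence $t_j\to\infty$ has a subsequence along which $u(\cdot,t_j)-u(0,t_j)$ converges to a solution $w$ of $(E_\lambda)$ with $w(0)=0$. By (F2),
$$u(0,t_j+1)-u(0,t_j)\to S_1w(0)=-\lambda .$$
Hence $u(0,t+1)-u(0,t)\to-\lambda$, and averaging gives 1. ∎

For convex $H=H(p)$, condition (N) is also necessary for Theorem 5(a). If it fails, compactness gives $p,\xi$ and $c\ne0$ with $H(p+s\xi)=H(p)+cs$ for $|s|\le1$. Then $p\cdot x-H(p)t+\sin(\xi\cdot x-ct)$ is a Lipschitz entire solution that is not concave in $t$.
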